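\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\bs}{\backslash}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\covol}{\operatorname{covol}}

\title{Action rigidity for free products via Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stark and Woodhouse proved that a non-trivial free product of uniform rank-1 lattices and a free group is abstractly commensurable to every residually finite group with which it shares a model geometry. The existing proofs move both actions to a tree of spaces and then apply a generalization of Leighton's graph covering theorem. We give a short proof that uses neither step. After passing to finite-index subgroups, the number of free factors of each type is a fixed multiple of the covolume, and the Euler characteristic then determines the free rank. In a separate section we prove the geometric refinement of the theorem, which gives weak commensurability in the isometry group of a tree of symmetric spaces.
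\end{abstract}

\maketitle

\section{Introduction}

An isometric action is \emph{geometric} if it is proper and cocompact, and a proper geodesic metric space carrying a geometric action of $G$ is a \emph{model geometry} for $G$. Groups that share a model geometry are quasi-isometric. The problem of \emph{action rigidity} is to decide when they must be abstractly commensurable.

Free products are a natural test case, since their quasi-isometry classes are very large \cite{whyte, PW}. A uniform lattice in $\Isom(\Hy^3)$ is not action rigid, because $\Hy^3$ is a model geometry for many incommensurable groups. Stark--Woodhouse discovered that rigidity appears once such lattices are combined in a free product. The purpose of this paper is to give a simple proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{SW}}] \label{thm:main}
Let $H_1, \ldots, H_k$ be uniform lattices in isometry groups of rank-1 symmetric spaces, and let $G = H_1 * \cdots * H_k * F_n$, where $F_n$ is free of rank $n$ and $(k,n) \neq (1,0)$. Then every residually finite group $G'$ that shares a model geometry with $G$ is abstractly commensurable to $G$.
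\end{thm}

The case of a single lattice has to be excluded by the example above; this is implicit in \cite{SW}. As in that paper, we treat all infinite-ended groups whose one-ended vertex groups are quasi-isometric to rank-1 symmetric spaces; see Theorem~\ref{thm:general}.

We know of two earlier proofs. Stark--Woodhouse use convex hulls and Dunwoody's tracks to replace the common model geometry by a tree of symmetric spaces. They then pass through a tower of covers to a locally finite tree, where they apply the symmetry-restricted Leighton theorem of Shepherd and Gardam--Woodhouse \cite{shepherd}. Margolis--Shepherd--Stark--Woodhouse \cite[Theorem C]{MSSW} extended the result to \emph{graphically discrete} factors, which need not be hyperbolic, and to virtually torsion-free groups. Their proof follows the same plan. It obtains a tree from accessibility for locally compact groups, builds a tree of spaces over a refinement of it, and applies a common covering theorem.

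Our proof of Theorem~\ref{thm:main} has no common tree, no tree of spaces, and no form of Leighton's theorem. Two free products with the same list of factors are isomorphic, so it is enough to count factors. Apart from textbook material, we quote only the quasi-isometric rigidity of rank-1 symmetric spaces (Theorem~\ref{thm:qi}). Both earlier proofs also need an input of this kind. The argument has two steps.

\subsection{Compact open subgroups}
Let $X$ be the common model geometry and let $L = \Isom(X)$. We may assume that $G$ and $G'$ are torsion-free uniform lattices in $L$. Because $\p X$ is disconnected, $L$ has a compact open subgroup and acts on a Rips complex (Section~\ref{sec:simplicial}). The one-ended free factors of either lattice are stabilizers of components of $\p X$. The stabilizer in $L$ of such a component has a compact open normal subgroup (Section~\ref{sec:factors}), so the factors of $G$ and $G'$ embed with finite index in finitely many discrete groups $Q_1, \ldots, Q_r$.

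These facts are essentially known, and we include short proofs. The first goes back to Abels \cite{abels}; see also \cite{KM, MSW}. The second is the graphical discreteness of rank-1 lattices; compare \cite{furman}, \cite[Section 4.1]{SW} and \cite{MSSW}. The use of boundary components to recognize the factors is taken from \cite{SW}.

\subsection{Counting free factors}
By taking normal cores, as in \cite[Sections 6.1--6.2]{SW}, we pass to finite-index subgroups of $G$ and $G'$ of the form
\[ P_1^{*m_1} * \cdots * P_r^{*m_r} * F_s, \]
with the same groups $P_j \leqslant Q_j$ on both sides. Here $P^{*m}$ is the free product of $m$ copies of $P$. Each $m_j$ counts double cosets in $L$ and is proportional to the covolume. The Euler characteristic is proportional to the covolume as well, by Serre's formula \cite{serre}. Therefore so is $s-1$, and two such subgroups of equal covolume are isomorphic. This is carried out in Section~\ref{sec:count}.

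Counts of free factors and Euler characteristics have been used before to study commensurability of free products \cite{whyte, BJN, LS}. In \cite{SW}, proportionality serves as an obstruction, both in Section 2.3 and in an observation of Schreve recorded in Remark 1.3. The new point here is that a common model geometry forces enough proportionality to \emph{prove} commensurability.

\subsection{The geometric refinement}
Stark--Woodhouse also show that the action of $L$ is quasi-conjugate to an action on a tree of symmetric spaces, where the two groups become commensurable after conjugation \cite[Theorem 6.1]{SW}. We prove this in Section~\ref{sec:ideal}, on which nothing else depends. Since that statement asserts the existence of an invariant tree, we use Dunwoody's tracks there, as they do. The tower of covers and the appeal to the symmetry-restricted Leighton theorem are replaced by a single matching argument, given in full.

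\section{Preliminaries}

Rank-1 symmetric spaces are of non-compact type and have dimension at least two. If a group $L$ acts on a set containing $z$, then $L_z$ denotes the stabilizer of $z$.

\begin{defi}
Two groups are \emph{abstractly commensurable} if some finite-index subgroup of one is isomorphic to a finite-index subgroup of the other. Two subgroups of a group are \emph{weakly commensurable} in it if they have conjugate finite-index subgroups. A \emph{quasi-conjugacy} between isometric actions of $L$ on $X$ and on $Y$ is a quasi-isometry $f \colon X \to Y$ for which $d(f(hx), hf(x))$ is bounded independently of $h \in L$ and $x \in X$.
\end{defi}

\subsection{Uniform lattices}
We use the following standard facts; see \cite[Chapters 4 and 5]{CdlH}. A \emph{uniform lattice} in a locally compact group is a discrete cocompact subgroup. If $X$ is a model geometry for $G$, then $\Isom(X)$ is locally compact and acts continuously and properly on $X$, and $G$ maps with finite kernel onto a uniform lattice in $\Isom(X)$.

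If a locally compact group acts continuously and geometrically on a proper geodesic space, then it is compactly generated, and the orbit maps are quasi-isometries for the word metric (Milnor--Schwarz). Likewise, a locally compact group with a finitely generated uniform lattice is compactly generated, and the inclusion of the lattice is a quasi-isometry. In the word metric, the bounded sets are the relatively compact sets.

If $\G$ is a uniform lattice in $L$ and $J \leqslant L$ is open, then the $J$-orbits partition the compact space $\G \bs L$ into open sets. Hence $\G \bs L / J$ is finite and $\G \cap J$ is a uniform lattice in $J$.

\subsection{One-ended factors and the boundary} \label{sec:boundary}

\begin{defi}
Let $\cC$ be the class of fundamental groups of finite graphs of groups in which the edge groups are finite, and each vertex group is either finite, or finitely generated and quasi-isometric to a rank-1 symmetric space.
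\end{defi}

The groups in $\cC$ are hyperbolic, and $\cC$ is closed under taking finite-index subgroups. A one-ended group acting on a tree with finite edge stabilizers fixes exactly one vertex. Consequently, any two splittings of a group with finite edge groups, and with finite or one-ended vertex groups, have the same one-ended vertex groups up to conjugacy. For a group in $\cC$ these are quasi-isometric to rank-1 symmetric spaces.

Our reference for hyperbolic spaces and groups is \cite[III.H and III.$\Gamma$]{BH}. If $X$ is proper, geodesic and hyperbolic, then $\Isom(X)$ acts continuously on the compact space $\p X$, and the components of $\p X$ are the fibers of the natural map onto the space of ends. A hyperbolic group has finitely many conjugacy classes of torsion elements, so it is virtually torsion-free if it is residually finite.

By the theorems of Grushko and Stallings, a finitely generated torsion-free group has a decomposition
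\begin{equation} \label{eq:grushko}
\G = A_1 * \cdots * A_k * F_s \qquad \text{with every $A_i$ one-ended.}
\end{equation}
The next lemma is well known; compare \cite[Section 2]{MS}.

\begin{lemma} \label{lem:components}
Suppose that the group \eqref{eq:grushko} has a hyperbolic model geometry $X$. Let $\cS$ be the set of components of $\p X$ with more than one point. Then $\cS \cong \bigsqcup_{i} \G / A_i$ as a $\G$-set.
\end{lemma}

\begin{proof}
We may take $X$ to be the Cayley graph for the union of finite generating sets of the $A_i$ and a basis of $F_s$. Each coset $\gamma A_i$ spans a convex one-ended subgraph, so its limit set is connected and has more than one point. Two different cosets are separated by a vertex, so their limit sets lie in different components. A geodesic line that does not lie in one of these subgraphs passes through a vertex separating its two halves, so its endpoints also lie in different components. Since any two boundary points are joined by a line, the members of $\cS$ are exactly the limit sets of the cosets.
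\end{proof}

\section{A simplicial model geometry for the isometry group} \label{sec:simplicial}

\begin{nota} \label{nota}
From now on $G \in \cC$ has infinitely many ends, $X$ is a model geometry for $G$, and $L = \Isom(X)$. We fix a left Haar measure $\mu$ on $L$, and $\cS$ is as in Lemma~\ref{lem:components}.
\end{nota}

\begin{lemma} \label{lem:rips}
The group $L$ has a compact open subgroup $U$. Moreover, $L$ acts on a contractible, locally finite simplicial complex $R$, with finitely many orbits of simplices and with compact open simplex stabilizers.
\end{lemma}

\begin{proof}
As $\p X$ has infinitely many components, it is a disjoint union of three non-empty compact open sets $B_1, B_2, B_3$. The subgroup $U$ preserving each $B_i$ is open, hence closed. Fix $x \in X$. By compactness, there is a constant $D$ such that every geodesic line joining two different sets $B_i$ passes within $D$ of $x$. This family of lines is $U$-invariant. So every point of $Ux$ lies within $D$ of all three sides of a fixed ideal triangle with one vertex in each $B_i$. Thus $Ux$ is bounded and $U$ is compact.

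Choose a compact symmetric generating set $C = UCU$ of $L$, and join distinct cosets $gU$ and $hU$ by an edge if $g^{-1}h \in C$. This graph is connected and locally finite. It is hyperbolic because $G$ acts on it geometrically. Let $R$ be its Rips complex, with parameter large enough for $R$ to be contractible \cite[III.$\Gamma$.3.23]{BH}. The stabilizer of a simplex contains a finite intersection of conjugates of $U$ with finite index, so it is compact and open.
\end{proof}

\section{Rigidity of the one-ended factors} \label{sec:factors}

The following theorem combines work of Sullivan, Tukia, Pansu, Chow, Gabai, Casson--Jungreis, Hinkkanen and Markovic. It is usually stated for cobounded quasi-actions; see \cite[Theorem 1.4]{KL} or \cite[Sections 1 and 2.1]{MSW}.

\begin{thm} \label{thm:qi}
A cobounded isometric action of a group on a metric space quasi-isometric to a rank-1 symmetric space $\Hy$ is quasi-conjugate to an isometric action on $\Hy$.
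\end{thm}

\begin{lemma} \label{lem:kernel}
Let $J \leqslant L$ be an open subgroup with a finitely generated uniform lattice quasi-isometric to a rank-1 symmetric space $\Hy$. Then $J$ has a compact open normal subgroup $K$ such that $J/K$ is isomorphic to a uniform lattice in $\Isom(\Hy)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:qi} to the action of $J$ on itself, with the word metric. We obtain an isometric action of $J$ on $\Hy$ whose orbit maps are quasi-isometries. Let $K$ be its kernel. The compact open subgroup $V = U \cap J$ has bounded orbits, so it fixes a point $o \in \Hy$.

The orbit $Jo$ is coarsely dense and $\exp_o^{-1} \colon \Hy \to T_o\Hy$ is a $1$-Lipschitz bijection. Hence there are $h_1, \ldots, h_d \in J$ such that the vectors $\exp_o^{-1}(h_i o)$ span $T_o \Hy$. An isometry fixing $o$ and every $h_i o$ is trivial, so $K$ contains $V \cap \bigcap_i h_i V h_i^{-1}$. Thus $K$ is open, hence closed. As the orbit maps are quasi-isometries, $K$ is compact and the discrete group $J/K$ acts geometrically on $\Hy$.
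\end{proof}

\begin{coro} \label{cor:stabilizers}
If $G$ is torsion-free and $S \in \cS$, then $L_S$ is open and Lemma~\ref{lem:kernel} applies to $J = L_S$.
\end{coro}

\begin{proof}
For any $\xi \in S$ we have $L_S = \{h \in L \mid h\xi \in S\}$, so $L_S$ is closed. It has countable index by Lemma~\ref{lem:components}, so it is open by the Baire category theorem. Its uniform lattice $G \cap L_S$ is a one-ended free factor of $G$, and so is quasi-isometric to a rank-1 symmetric space.
\end{proof}

\section{Action rigidity and Euler characteristic} \label{sec:count}

We now prove the general form of Theorem~\ref{thm:main}.

\begin{thm} \label{thm:general}
Let $G \in \cC$ have infinitely many ends, and let $G'$ share a model geometry with $G$. If both groups are virtually torsion-free, and in particular if both are residually finite, then they are abstractly commensurable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
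If $k = 0$ and $n \leq 1$, then $G$ and $G'$ are both finite or both virtually $\Z$. Otherwise $G \in \cC$ has infinitely many ends. By Selberg's lemma each $H_i$ has a torsion-free normal subgroup $N_i$ of finite index, and the kernel of $G \to \prod_i H_i/N_i$ is torsion-free. The group $G'$ is hyperbolic and residually finite, hence virtually torsion-free. So Theorem~\ref{thm:general} applies.
\end{proof}

To prove Theorem~\ref{thm:general}, let $X$ be the common model geometry. After passing to finite-index subgroups, we assume for the rest of this section that $G$ and $G'$ are torsion-free uniform lattices in $L$.

\subsection{Covolume} \label{sec:covolume}
Let $\G \leqslant L$ be a torsion-free uniform lattice and let $V \leqslant L$ be a compact open subgroup. Since $\G$ meets each conjugate of $V$ trivially, $V$ acts freely on $\G \bs L$. Hence, for every open subgroup $V' \leqslant V$, the map $\G \bs L / V' \to \G \bs L / V$ is $[V:V']$-to-one. It follows that
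\begin{equation} \label{eq:covol}
\covol(\G) := \mu(V) \, |\G \bs L / V|
\end{equation}
does not depend on $V$. Ratios of covolumes are rational. Since $\G$ acts freely on $L/V$, a subgroup of index $t$ has covolume $t \covol(\G)$.

The group $\G$ acts freely and cocompactly on the contractible complex $R$ of Lemma~\ref{lem:rips}. Letting $\sigma$ run over representatives of the $L$-orbits of simplices, we obtain
\begin{equation} \label{eq:euler}
\chi(\G) = \sum_\sigma (-1)^{\dim \sigma} \, |\G \bs L / L_\sigma| = \covol(\G) \sum_\sigma \frac{(-1)^{\dim \sigma}}{\mu(L_\sigma)}.
\end{equation}

\subsection{Finite-index subgroups with the same factors}
By Lemma~\ref{lem:components}, there are finitely many $L$-orbits in $\cS$. Choose representatives $S_1, \ldots, S_r$, with stabilizers $L_1, \ldots, L_r$. Corollary~\ref{cor:stabilizers} provides compact open normal subgroups $K_j \trianglelefteq L_j$. Let $q_j \colon L_j \to Q_j := L_j/K_j$ be the quotient map. For a torsion-free uniform lattice $\G \leqslant L$ and $h \in L$, put
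\[ Q_j(\G, h) := q_j(h^{-1} \G h \cap L_j). \]
As $h^{-1} \G h \cap L_j$ is a torsion-free uniform lattice in $L_j$, the group $Q_j(\G,h)$ has finite index in $Q_j$ and is isomorphic to the stabilizer of $hS_j$ in $\G$.

As $h$ runs through one of the finitely many double cosets in $\G \bs L / L_j$, the groups $Q_j(\G,h)$ run through one conjugacy class of finite-index subgroups of $Q_j$. Therefore
\[ P_j := \bigcap_{h \in L} \bigl( Q_j(G,h) \cap Q_j(G',h) \bigr) \]
is a torsion-free normal subgroup of finite index in $Q_j$. In particular, it is the fundamental group of a closed aspherical manifold.

\begin{defi}
A torsion-free uniform lattice $\G \leqslant L$ is \emph{adapted} if $Q_j(\G,h) = P_j$ for all $j$ and all $h \in L$.
\end{defi}

\begin{lemma} \label{lem:adapted}
Each of $G$ and $G'$ has an adapted subgroup of finite index.
\end{lemma}

\begin{proof}
Let $\G$ be $G$ or $G'$, decomposed as in \eqref{eq:grushko}. By Lemma~\ref{lem:components}, the $A_i$ are the stabilizers of representatives $h_i S_{j(i)}$ of the $\G$-orbits in $\cS$. Define a homomorphism
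\[ \G \longrightarrow \prod_{i=1}^k Q_{j(i)}/P_{j(i)} \]
by killing $F_s$ and sending $a \in A_i$ to the class of $h_i^{-1} a h_i$ in the $i$-th coordinate. Its kernel $\hat\G$ has finite index, and $Q_{j(i)}(\hat\G, h_i) = Q_{j(i)}(\G,h_i) \cap P_{j(i)} = P_{j(i)}$. Given any $j$ and $h$, we have $h \in \G h_i L_j$ for some $i$ with $j(i) = j$. Since $\hat\G$ is normal in $\G$ and $P_j$ is normal in $Q_j$, it follows that $Q_j(\hat\G, h) = P_j$.
\end{proof}

\subsection{The count}

\begin{prop} \label{prop:count}
There is a vector $\mathbf{w} \in \R^{r+1}$ such that every adapted lattice $\G$ has a decomposition
\[ \G \cong P_1^{*m_1} * \cdots * P_r^{*m_r} * F_s \qquad \text{with} \qquad (m_1, \ldots, m_r, s-1) = \covol(\G) \, \mathbf{w}. \]
In particular, adapted lattices of equal covolume are isomorphic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:components}, the decomposition \eqref{eq:grushko} of $\G$ has the stated form, with $m_j = |\G \bs L / L_j|$. The fiber of $\G \bs L / K_j \to \G \bs L / L_j$ over $\G h L_j$ is in bijection with $Q_j(\G,h) \bs Q_j = P_j \bs Q_j$. So \eqref{eq:covol} gives
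\[ m_j = \frac{\covol(\G)}{\mu(K_j)\,[Q_j : P_j]}. \]
The formula for the Euler characteristic of a free product gives
\[ s - 1 = \sum_{j=1}^r m_j \bigl(\chi(P_j) - 1\bigr) - \chi(\G). \]
By the first formula and \eqref{eq:euler}, this too is a fixed multiple of $\covol(\G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\G \leqslant G$ and $\G' \leqslant G'$ be adapted subgroups of finite index, with free ranks $s$ and $s'$ as in Proposition~\ref{prop:count}. Then
\[ \frac{s-1}{\covol(\G)} = \frac{s'-1}{\covol(\G')}. \]
If this number is negative, then $s = s' = 0$, so the covolumes agree and $\G \cong \G'$.

Otherwise $s, s' \geq 1$. Choose positive integers $t$ and $t'$ with $t \covol(\G) = t' \covol(\G')$, and choose surjections $\G \to \Z/t\Z$ and $\G' \to \Z/t'\Z$ that kill all one-ended factors. Passing to the kernels does not change the stabilizer of any $S \in \cS$, so the kernels are adapted. They have equal covolume, so they are isomorphic.
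\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Weak commensurability in an ideal model geometry} \label{sec:ideal}

Take a finite disjoint union of points and closed manifolds covered by rank-1 symmetric spaces, and attach finitely many unit intervals by their endpoints to form a connected space. Following \cite{SW}, the universal cover, with its path metric, is called an \emph{ideal model geometry}. We keep Notation~\ref{nota}, and $G$ may again have torsion.

\begin{thm}[{\cite[Theorem 6.1]{SW}}] \label{thm:ideal}
The action of $L$ on $X$ is quasi-conjugate to an isometric action on an ideal model geometry $Y$. Suppose that $G'$ also acts geometrically on $X$, and that $G$ and $G'$ are residually finite, or just virtually torsion-free. Then their images are weakly commensurable in $\Isom(Y)$.
\end{thm}

\subsection{The tree of symmetric spaces}
A \emph{track} in a simplicial $2$-complex is a connected subset that avoids the vertices, meets each edge in a finite set, and meets each triangle in finitely many disjoint arcs joining distinct sides. We use the following form of Dunwoody's theorem.

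\begin{thm}[{\cite{dunwoody}, \cite[Theorem 15]{MSW}}] \label{thm:tracks}
Let $Z$ be a simply connected, locally finite simplicial $2$-complex whose automorphism group acts cocompactly. Then $Z$ contains an invariant, locally finite family of disjoint compact tracks such that every complementary region has closure with at most one end. The graph dual to this family is a tree.
\end{thm}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:ideal}]
Apply Theorem~\ref{thm:tracks} to the $2$-skeleton of $R$. The group $L$ acts on the dual tree $T$ with finitely many orbits and with compact open edge stabilizers. Each vertex stabilizer $G_v$ acts geometrically on the closure of the corresponding region, so it is finite or one-ended. Subdivide $T$ so that no edge is inverted. Each $L_v$ is open, so the image of $G_v$ is a uniform lattice in $L_v$.

If $G_v$ is finite, then $L_v$ is compact and $v$ has finite valence; let $Y_v$ be a point. Otherwise $G_v$ is quasi-isometric to a rank-1 symmetric space $Y_v$ by Section~\ref{sec:boundary}, and by Lemma~\ref{lem:kernel} the group $L_v$ acts geometrically on $Y_v$ with compact open kernel. For each edge $e$ at such a vertex, the compact group $L_e$ fixes a point $y_{v,e} \in Y_v$. We make these choices for orbit representatives and translate them by $L$. For fixed $v$, the family $(y_{v,e})_e$ is locally finite, since $L_v$ acts properly, has finitely many orbits of edges at $v$, and each $L_e$ is open.

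At each distinct point $y_{v,e}$ attach one new unit interval. Then insert a unit interval for each edge $e$ of $T$. Its end at $v$ is attached to $Y_v$ if $Y_v$ is a point, and to the free end of the new interval at $y_{v,e}$ otherwise. The result is a proper geodesic space $Y$ on which $L$ acts continuously, properly and cocompactly. The orbit maps $L \to X$ and $L \to Y$ are equivariant quasi-isometries, so they yield a quasi-conjugacy $X \to Y$.

From now on, count the new intervals as edges of $T$ and their free ends as one-point vertex spaces. For an edge $e$, let $W_e \subset Y$ be the corresponding open interval. For a vertex $v$, let $W_v$ be the union of $Y_v$ and the adjacent $W_e$. For each vertex or edge $c$, let $K_c \leqslant L$ be the pointwise stabilizer of $W_c$. \emph{Each $K_c$ is compact and open.} Indeed, $K_e = L_e$, one-point vertex spaces have finite valence, and the edges at a symmetric space are now attached at distinct points.

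It remains to check that $Y$ covers a compact space of the required kind. This is clear if $G$ is virtually torsion-free. In general we adapt the lattice existence argument of Bass--Kulkarni \cite{BK}. Color the half-edges of $Y$ by their $L$-orbits, and let $Y_v^+$ be the union of $Y_v$ and its half-edges. By Selberg's lemma, $L_v/K_v$ has a torsion-free subgroup $\Lambda_v$ of some finite index $d_v$, and $\Lambda_v$ acts freely on $Y_v^+$. The color of the half of $e$ at $v$ occurs $d_v\, \mu(K_v)/\mu(K_e)$ times in $\Lambda_v \bs Y_v^+$. Since $L$ contains a lattice, it is unimodular, so $\mu(K_e)$ depends only on the orbit of $e$.

For one vertex $v$ in each $L$-orbit, take $n_v \geq 1$ copies of $\Lambda_v \bs Y_v^+$, where the integers $n_v$ are chosen to make $n_v d_v \mu(K_v)$ independent of $v$. The two colors of any edge then occur equally often, so we can glue the half-edges in pairs. Like $Y$, the universal cover of a component is a tree of copies of the $Y_v^+$ glued along opposite colors. As $L_v$ is transitive on each color at $v$, an isometry from this cover to $Y$ can be built one vertex at a time.
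\end{proof}

\subsection{The conjugating isometry}
The multiplicities in the next proof are those of Shepherd's proof of Leighton's theorem \cite[Section 3]{shepherd}; see also \cite{leighton, woodhouse}. We use them directly on $T$, which need not be locally finite.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:ideal}]
Let $\G \leqslant G$ and $\G' \leqslant G'$ be torsion-free subgroups of finite index. They act freely on $Y$, and we identify them with their images. Let $p \colon Y \to \G' \bs Y$ be the covering map. For each vertex or edge $c$ of $T$, put
\[ \Sigma_c := \{\, p \circ h|_{W_c} \mid h \in L \,\}. \]
Since $W_c$ is connected, uniqueness of lifts identifies $\Sigma_c$ with the finite set $\G' \bs L / K_c$. Its size depends only on the $L$-orbit of $c$. By Section~\ref{sec:covolume}, if $e$ is an edge at $v$, then all fibers of the restriction map $\Sigma_v \to \Sigma_e$ have the same size.

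Let $N$ be a common multiple of the numbers $|\Sigma_v|$, and let $\Omega_v = \Sigma_v \times \{1, \ldots, N/|\Sigma_v|\}$. The group $\G$ acts on $\bigsqcup_v \Omega_v$ by $\gamma(\phi, i) = (\phi \circ \gamma^{-1}, i)$. If $e$ joins $v$ to $w$, then the maps $\Omega_v \to \Sigma_e$ and $\Omega_w \to \Sigma_e$ are both $(N/|\Sigma_e|)$-to-one. So there is a perfect matching of $\Omega_v$ with $\Omega_w$ in which matched maps agree on $W_e$. As $\G$ acts freely on the edges of $T$, we can choose these matchings $\G$-equivariantly.

The matchings form a graph that covers $T$ with degree $N$. It consists of $N$ copies of $T$, and $\G$ permutes them. Fix one copy, and let $\G_0 \leqslant \G$ be its stabilizer, which has index at most $N$. This copy selects maps $\phi_v \in \Sigma_v$ that agree on overlaps, so it defines a continuous $\G_0$-invariant map $\phi \colon Y \to \G' \bs Y$.

Lift $\phi$ to a map $g \colon Y \to Y$ with $p \circ g = \phi$. On each $W_v$ the map $g$ agrees with an element of $L$. It therefore induces a locally bijective map $T \to T$, which must be an automorphism, and so $g$ is an isometry. For $\gamma \in \G_0$ we have $p \circ g \gamma g^{-1} = p$. Hence $g \G_0 g^{-1} \leqslant \G'$, and the index is finite because $g\G_0 g^{-1}$ acts cocompactly on $Y$.
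\end{proof}

\end{document}
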